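\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\Y}{\mathcal Y}
\newcommand{\vac}{\mathbf 1}
\newcommand{\sine}{\widehat A_{\hbar}}
\newcommand{\VA}{V_{\widehat{\A}}(\ell,0)}
\newcommand{\LA}{L_{\widehat{\A}}(\ell,0)}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Trigonometric Lie algebras, free fermions, and simple affine
vertex algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
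\end{center}

\begin{abstract}
Li, Tan and Wang proved that every unitary quasifinite irreducible highest
weight module of positive integer level $\ell$ for the sine Lie algebra is an
irreducible equivariant quasi module for the simple affine vertex algebra
$\LA$, where $\A\simeq\mathfrak{gl}_\infty\oplus\mathfrak{gl}_\infty$.
We give a short, self-contained proof. The rescalings of $\ell$ pairs of
fermion fields are independent free fermions in the vertex superalgebra they
generate, and positivity forces their currents to generate the simple
quotient. No singular vectors, integrability or nilpotency conditions are
needed.
\end{abstract}

\section{Introduction}

The trigonometric Lie algebra of type $A$, or sine Lie algebra (see
\cite{ffz}, \cite{gkl}), depends on a parameter $q=e^{i\hbar}$. It is denoted
by $\sine$ and has a basis consisting of a central element $\mathbf c$ and
elements $A_{\alpha,m}$ $(\alpha,m\in\Z)$, with
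\begin{equation}\label{sine}
[A_{\alpha,m},A_{\beta,n}]
=(q^{m\beta-n\alpha}-q^{n\alpha-m\beta})A_{\alpha+\beta,m+n}
+m\delta_{\alpha+\beta,0}\delta_{m+n,0}\mathbf c .
\end{equation}
Throughout, $q$ is any nonzero complex number which is not a root of unity,
and $\Gamma_q=\{q^n\mid n\in\Z\}$.

The generating functions of $\sine$ fail to commute at points whose ratio
lies in $\Gamma_q$. Li's theory of quasi modules \cite{li1,li2} attaches
vertex algebras to such functions. Using it, Li, Tan and Wang
\cite[Theorem 3.10]{ltw} identified the restricted $\sine$-modules of level
$\ell$ with the equivariant quasi modules for a universal affine vertex
algebra $\VA$. Their paper culminates in the theorem that, for a positive
integer $\ell$, every unitary quasifinite irreducible highest weight module
of level $\ell$ is an irreducible equivariant quasi module for the simple
quotient $\LA$ \cite[Theorem 5.6]{ltw}. The first result was extended to
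more general trigonometric Lie algebras in \cite{gltw}. For the extended
affine Lie algebras $\widehat{\mathfrak{sl}_N}(\C_q)$ with $N\ge 2$, Chen,
Li, Tan and Wang \cite{cltw} characterized the quasi modules of the simple
vertex algebra by integrability, and then realized the irreducible
$\N$-graded ones in fermionic Fock spaces.

The passage to the simple quotient in \cite{ltw} has three steps. First,
generators of the maximal ideal of $\VA$ are found, using the theory of
integrable modules for affine Kac--Moody algebras. Second, their vertex
operators on a quasi module are computed by induction, which gives a
vanishing condition in $\ell+1$ variables. Third, this condition is checked
on a bosonic realization at level one and carried to tensor products. The
classification of Kac and Radul \cite{kr} shows that all unitary modules are
reached.

In this paper, we prove the same theorem (Theorem \ref{main}) without these
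three steps. Take $\ell$ pairs of fermion fields $\psi_j^\pm(x)$ on their
Fock space. The product $\psi_j^+(q^rz)\psi_j^-(q^sx)$ has a pole at $z=x$
only if $r=s$. Hence, in the vertex superalgebra which they generate, the
rescaled fields are infinitely many independent free fermions. This
superalgebra has a positive definite Hermitian form, so the map to it from
$\VA$ given by the usual quadratic currents kills the whole maximal ideal
at once (Proposition \ref{fermion}). As fields on the original Fock space,
the same currents are the generating functions of $\sine$
(Proposition \ref{fock}).

These two propositions are the new proof. The remaining statements are known,
and we include short proofs so that only textbook facts on vertex algebras
\cite{kac,ll} are assumed. In particular, we rely on no result of \cite{ltw},
nor on the results of \cite{li2}, \cite{gkl} and \cite{kr} quoted there. We
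do not recover the vanishing criterion of \cite{ltw}, and we treat only type
$A$, the type to which the theorem refers.

The ingredients have the following sources. That rescaled copies of local
fields commute in the vertex algebra they generate was used by Li
\cite[Section 3]{li2}, for roots of unity, in his version of a theorem of
Barron, Dong and Mason \cite{bdm}. The multilocal fermionization of Rehren
and Tedesco \cite{rt} is closely related. Fermionic currents for affine Lie
algebras are classical (see \cite{fr}, \cite{kp}), as is the fact that
positivity makes a highest weight module irreducible. For fermionic
representations of trigonometric and quantum torus Lie algebras, see
\cite{fl}, \cite{gao} and \cite{cltw}. Our contribution is to apply
positivity to the algebra of fields, which makes it unnecessary to know the
maximal ideal.

Section 2 contains the facts on quasi modules that we need, and Section 3
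relates $\sine$ to $\VA$. Section 4 realizes $\LA$ by free fermions. The main
theorem is proved in Section 5.

\section{Quasi modules and vertex superalgebras of fields}

This section presents three results of Li (see \cite{li1} and
\cite[Theorem 2.9, Propositions 2.11 and 2.13]{li2}). In the first we allow
odd fields and complex powers of the variable.

By a \emph{$q$-polynomial} we mean a nonzero scalar multiple $p(z,x)$ of a
product of factors $z-\gamma x$ with $\gamma\in\Gamma_q$.

\begin{de}
A \emph{vertex $\Gamma_q$-algebra} is a vertex algebra $V$ with an invertible
operator $R$ such that $R\vac=\vac$ and $RY(v,x)=Y(Rv,q^{-1}x)R$. An
\emph{equivariant quasi $V$-module} is a space $W$ with a linear map
$Y_W:V\to\Hom(W,W((x)))$ such that $Y_W(\vac,x)=1_W$,
$Y_W(Rv,x)=Y_W(v,qx)$, and for any $u,v\in V$ there is a $q$-polynomial
$p=p(x_1,x_2)$ with
\begin{multline}\label{jacobi}
x_0^{-1}\delta\Big(\frac{x_1-x_2}{x_0}\Big)p\,Y_W(u,x_1)Y_W(v,x_2)\\
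-x_0^{-1}\delta\Big(\frac{x_2-x_1}{-x_0}\Big)p\,Y_W(v,x_2)Y_W(u,x_1)\\
=x_2^{-1}\delta\Big(\frac{x_1-x_0}{x_2}\Big)p\,Y_W(Y(u,x_0)v,x_2).
\end{multline}
\end{de}

Let $W$ be a superspace. Write $\E(x_1,\dots,x_n)$ for the span of the series
$x_1^{c_1}\cdots x_n^{c_n}f$ with $c_i\in\C$ and
$f\in\Hom(W,W((x_1,\dots,x_n)))$. If $g(z,x)$ is a formal series and
$pg\in\E(z,x)$ for some $q$-polynomial $p$, put
\[
\iota_y g=p(x+y,x)^{-1}\,(pg)|_{z=x+y}\in\E(x)((y)),
\]
where everything is expanded in increasing powers of $y$. Passing to a common
multiple shows that $\iota_yg$ is independent of $p$ and linear in $g$. The
map $\iota_y$ obeys the chain rule, and $\iota_y(hg)=h(x+y,x)\iota_yg$ for
any polynomial $h$.

A \emph{field} is an even or odd element of $\E(x)$. Fields $a,b$ are called
\emph{$q$-local} (cf.\ \cite{gkk}) if some $q$-polynomial $p$ kills the
supercommutator $[a(z),b(x)]$. Then $p\,a(z)b(x)\in\E(z,x)$, because either
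field can be placed on the right, and we define
\begin{equation}\label{product}
\Y(a,y)b=\sum_{n\in\Z}(a_{(n)}b)\,y^{-n-1}=\iota_y\big(a(z)b(x)\big).
\end{equation}
If $a,b$ involve only integer powers of $x$, so does $a_{(n)}b$. For such
fields the operator $(\rho a)(x)=a(qx)$ satisfies
\begin{equation}\label{scale}
\rho\,\Y(a,y)b=\Y(\rho a,q^{-1}y)\rho b .
\end{equation}

\begin{prop}\label{generate}
Let $S$ be a set of fields, any two of which (distinct or not) are $q$-local.
Under the products \eqref{product}, $S$ and $1_W$ generate a vertex
superalgebra $\langle S\rangle$, in which any two fields are $q$-local.
\end{prop}

\begin{proof}
Let $a,b,c$ be pairwise $q$-local, with polynomials $p_{ab},p_{ac},p_{bc}$.
In
\[
F(z,z',x)=p_{ab}(z,z')p_{ac}(z,x)p_{bc}(z',x)\,a(z)b(z')c(x)
\]
the three fields can be permuted up to sign, so $F\in\E(z,z',x)$. Put
$P=p_{ab}(z,x+y')p_{ac}(z,x)$. Substituting $z'=x+y'$ gives
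\begin{equation}\label{three}
P\,a(z)\,\Y(b,y')c=p_{bc}(x+y',x)^{-1}F(z,x+y',x),
\end{equation}
and the same holds, with the usual sign, when $a(z)$ is placed on the right.
Thus $P$ kills $C=[a(z),\Y(b,y')c]$, a Laurent series in $y'$. The
$q$-polynomial $P_0=P|_{y'=0}$ therefore satisfies $P_0^kC=(P_0-P)^kC$. Since
$y'$ divides $P_0-P$, any given coefficient of $C$ is killed by $P_0^k$ for
large $k$. So $a$ and $b_{(n)}c$ are $q$-local (Dong's lemma). By induction,
all iterated products are defined and pairwise $q$-local.

Applying $\iota_y$ to each coefficient of $y'$ in \eqref{three}, we get
\[
Q\,\Y(a,y)\Y(b,y')c=F(x+y,x+y',x),
\]
where $Q=p_{ab}(x+y,x+y')p_{ac}(x+y,x)p_{bc}(x+y',x)$. By symmetry,
$(-1)^{|a||b|}\Y(b,y')\Y(a,y)c$ satisfies the same equation. Let $N$ be the
multiplicity of $z-z'$ in $p_{ab}(z,z')$. Then $Q$ is $(y-y')^N$ times a unit
of the ring $\C[x^{\pm1}]((y,y'))$, which acts on both $\E(x)((y))((y'))$ and
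$\E(x)((y'))((y))$. Dividing each of the two equations by this unit and
subtracting gives
\[
(y-y')^N[\Y(a,y),\Y(b,y')]c=0,
\]
with $N$ independent of $c$. Finally, \eqref{product} and the chain rule give
$\Y(1_W,y)b=b$, $\Y(a,y)1_W=e^{y\partial_x}a$ and
$[\partial_x,\Y(a,y)]=\partial_y\Y(a,y)$. These are the locality, vacuum and
translation axioms of a vertex superalgebra \cite{kac}.
\end{proof}

\begin{lem}\label{hom}
Let $V$ be a vertex $\Gamma_q$-algebra.

{\rm (a)} Let $\pi:V\to\langle S\rangle$ be a homomorphism. Suppose that
$\pi(v)\in\Hom(W,W((x)))$ and $\pi(Rv)=\rho\pi(v)$ for all $v$ in a
generating set of $V$. Then $(W,\pi)$ is an equivariant quasi $V$-module.

{\rm (b)} In any equivariant quasi $V$-module, the fields $Y_W(v,x)$ are
pairwise $q$-local and $Y_W(u_nv,x)=Y_W(u,x)_{(n)}Y_W(v,x)$.
\end{lem}

\begin{proof}
Let $a,b\in\Hom(W,W((x)))$ be even, with $p\,[a(x_1),b(x_2)]=0$. By the
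three-term delta function identity, the left side of \eqref{jacobi}, formed
with $a$ and $b$, equals
\begin{equation}\label{delta}
x_2^{-1}\delta\Big(\frac{x_1-x_0}{x_2}\Big)\big(p\,a(x_1)b(x_2)\big)
=x_2^{-1}\delta\Big(\frac{x_1-x_0}{x_2}\Big)p\,\big(\Y(a,x_0)b\big)(x_2).
\end{equation}
In (a), the vectors satisfying the two conditions form a subalgebra by
\eqref{scale}, hence all of $V$, and \eqref{delta} gives \eqref{jacobi}.
In (b), multiply \eqref{jacobi} by $x_0^N$, which replaces $p$ by
$(x_1-x_2)^Np$. For large $N$, taking $\Res_{x_0}$ gives $q$-locality with
this new $p$. Now compare \eqref{jacobi} with \eqref{delta}, take
$\Res_{x_1}$, and cancel $p(x_2+x_0,x_2)$.
\end{proof}

\begin{lem}\label{comm}
Let $a(x)=\sum_m a_mx^{-m-1}$ and $b(x)$ be even $q$-local fields in
$\Hom(W,W((x)))$, and put $a^{[r]}(x)=q^ra(q^rx)$. Only finitely many of the
fields $a^{[r]}_{(n)}b$ with $n\ge0$ are nonzero, and
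\[
[a_m,b(x)]=\sum_{r\in\Z}\sum_{n\ge0}q^{rm}\binom mn x^{m-n}\,a^{[r]}_{(n)}b .
\]
\end{lem}

\begin{proof}
Let $f=p\,a(z)b(x)=p\,b(x)a(z)$ with $p$ nonconstant. The products $a(z)b(x)$
and $b(x)a(z)$ are obtained by multiplying $f$ by the expansions of $1/p$ in
nonnegative powers of $x$ and of $z$, respectively. Let $\Delta$ be the
difference of these expansions. For $g\in\Hom(W,W((z,x)))$ we have the
residue formula
\[
\Res_z\Delta g=\sum_{\gamma\in\Gamma_q}\gamma\Res_y\,(g/p)|_{z=\gamma(x+y)} .
\]
Indeed, partial fractions reduce it to the case $p=(z-\gamma x)^{k+1}$, where
both sides equal $\frac1{k!}\partial_z^kg|_{z=\gamma x}$. Now take $g=z^mf$,
and note that $\Y(a^{[r]},y)b$ has a pole only if $p(q^rx,x)=0$.
\end{proof}

\section{The sine Lie algebra and the vertex algebra $\VA$}

Here we fix the notation for the affine vertex algebras and derive the
correspondence of \cite[Theorem 3.10]{ltw} directly from Section 2.

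Let $\A\subset\mathfrak{gl}_\infty$ be spanned by the matrix units $E_{r,s}$
$(r,s\in\Z)$ with $r+s$ even, and let $\langle a,b\rangle=\mathrm{tr}(ab)$.
The elements $G_{\alpha,r}=E_{r+\alpha,r-\alpha}$ form a basis, and
\begin{equation}\label{G}
\begin{split}
[G_{\alpha,r},G_{\beta,0}]&=\delta_{r,\alpha+\beta}G_{\alpha+\beta,\alpha}
-\delta_{r,-\alpha-\beta}G_{\alpha+\beta,-\alpha},\\
\langle G_{\alpha,r},G_{\beta,0}\rangle&=\delta_{r,0}\delta_{\alpha+\beta,0}.
\end{split}
\end{equation}
For $\ell\in\C$, the universal affine vertex algebra $\VA$ is $\N$-graded and
is generated by its degree one subspace $\A$ (see \cite{ll}). Write $\sim$
for equality modulo nonnegative powers of $y$. The universal property of
$\VA$ says that a linear map $a\mapsto\bar a$ from $\A$ to the even part of a
vertex superalgebra extends to a homomorphism on $\VA$ if and only if
\begin{equation}\label{ope}
Y(\bar a,y)\bar b\sim\overline{[a,b]}\,y^{-1}+\ell\langle a,b\rangle\vac\,y^{-2}
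\qquad(a,b\in\A).
\end{equation}
The simple quotient is $\LA=\VA/J$, where $J$ is the largest graded
$\widehat\A$-submodule lying in positive degrees. The shift
$\sigma(E_{r,s})=E_{r+1,s+1}$ extends to an automorphism of $\VA$ and of
$\LA$. Both are vertex $\Gamma_q$-algebras with $R=q^{-L(0)}\sigma$, where
$L(0)$ is the degree operator.

An $\sine$-module $W$ has \emph{level} $\ell$ if $\mathbf c$ acts as $\ell$.
It is \emph{restricted} if each series
$A_\alpha(x)=\sum_mA_{\alpha,m}x^{-m-1}$ lies in $\Hom(W,W((x)))$.

\begin{thm}\label{corr}
For any $\ell\in\C$ and any vector space $W$, the formula
\begin{equation}\label{dict}
Y_W(G_{\alpha,r},x)=q^rA_\alpha(q^rx)\qquad(\alpha,r\in\Z)
\end{equation}
gives a bijection between the restricted $\sine$-module structures of level
$\ell$ on $W$ and the equivariant quasi $\VA$-module structures on $W$.
\end{thm}

\begin{proof}
Take arbitrary $A_\alpha(x)\in\Hom(W,W((x)))$, and define a linear map
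$a\mapsto\bar a$ by $\bar G_{\alpha,r}=q^rA_\alpha(q^rx)$. The maps of this
form are exactly those with $\overline{Ra}=\rho\bar a$. By Proposition
\ref{generate}, Lemma \ref{hom} and the universal property, it suffices to
show that \eqref{sine} holds with $\mathbf c=\ell$ if and only if the fields
$\bar a$ are pairwise $q$-local and satisfy \eqref{ope} for $\Y$.

By \eqref{G}, relation \eqref{sine} is the coefficient of $x^{-n-1}$ in
\begin{equation}\label{sine2}
[A_{\alpha,m},A_\beta(x)]=\sum_{r\in\Z}q^{rm}
\Big(x^m\,\overline{[G_{\alpha,r},G_{\beta,0}]}
+mx^{m-1}\ell\langle G_{\alpha,r},G_{\beta,0}\rangle\Big).
\end{equation}
This relation implies that $(z-q^{\alpha+\beta}x)(z-q^{-\alpha-\beta}x)$ kills
$[A_\alpha(z),A_\beta(x)]$, so we may assume $q$-locality in both directions.
As $q$ is not a root of unity, the functions $m\mapsto q^{rm}\binom mn$ on
$\Z$ are linearly independent. By Lemma \ref{comm}, \eqref{sine2} is
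therefore equivalent to \eqref{ope} for all pairs
$(G_{\alpha,r},G_{\beta,0})$. The other pairs follow, since by \eqref{scale}
the relation \eqref{ope} holds for $(a,b)$ if and only if it holds for
$(\sigma a,\sigma b)$.
\end{proof}

\section{Free fermions and the vertex algebra $\LA$}

From now on $\ell$ is a positive integer, and the indices $j,k$ of fermions
run over $1,\dots,\ell$. This section gives the positivity argument.

Recall that the Clifford algebra with relations
\begin{equation}\label{cliff}
[\psi_i^+(m),\psi_{i'}^-(n)]_+=\delta_{i,i'}\delta_{m+n+1,0},\qquad
[\psi_i^\pm(m),\psi_{i'}^\pm(n)]_+=0,
\end{equation}
where $m,n\in\Z$ and $i,i'$ lie in any index set, has a unique nonzero module
generated by a vector killed by all $\psi_i^\pm(n)$ with $n\ge0$. This
\emph{Fock space} is the exterior algebra on the negative modes. Declaring
the ordered monomials orthonormal gives a positive definite Hermitian form
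with $\psi_i^\pm(n)^*=\psi_i^\mp(-n-1)$.

\begin{prop}\label{fermion}
Let $U$ be a nonzero vertex superalgebra containing odd elements
$\phi^\pm_{j,r}$ $(1\le j\le\ell,\ r\in\Z)$ such that
\begin{equation}\label{free}
Y(\phi^+_{j,r},y)\phi^-_{k,s}\sim\delta_{j,k}\delta_{r,s}\vac\,y^{-1},\qquad
Y(\phi^\pm_{j,r},y)\phi^\pm_{k,s}\sim0 .
\end{equation}
Then there is a homomorphism $\LA\to U$ which sends $E_{r,s}$ to
$e_{r,s}=\sum_j\phi^+_{j,r}(-1)\phi^-_{j,s}$.
\end{prop}

\begin{proof}
By \eqref{free} and the commutator formula, the modes $\phi^\pm_{j,r}(n)$
satisfy \eqref{cliff}. So they generate from $\vac$ a Fock space
$F\subset U$. The modes of
$Y(e_{r,s},y)=\sum_j\no{Y(\phi^+_{j,r},y)Y(\phi^-_{j,s},y)}$ preserve $F$,
where they satisfy $e_{r,s}(m)^*=e_{s,r}(-m)$ and
\begin{align*}
[e_{r,s}(m),\phi^+_{j,t}(n)]&=\delta_{s,t}\,\phi^+_{j,r}(m+n),\\
[e_{r,s}(m),\phi^-_{j,t}(n)]&=-\delta_{r,t}\,\phi^-_{j,s}(m+n).
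\end{align*}
Hence $e_{r,s}(m)e_{t,u}$ equals $\delta_{s,t}e_{r,u}-\delta_{r,u}e_{t,s}$ for
$m=0$, equals $\ell\delta_{s,t}\delta_{r,u}\vac$ for $m=1$, and vanishes for
$m\ge2$. This is \eqref{ope}, so we have a homomorphism $\pi:\VA\to U$, with
image in $F$.

A vector of positive degree in $\VA$ is a sum of vectors $E_{r,s}(-m)v$ with
$m>0$. Its image is orthogonal to $\vac$, because $e_{s,r}(m)\vac=0$. In
particular, $\pi(J)\perp\vac$. The operators $e_{r,s}(m)$ with $r+s$ even
preserve $\pi(J)$, are closed under adjoints, and generate the image of $\pi$
from $\vac$. Thus $\pi(J)$ is orthogonal to the whole image, and so to
itself. Therefore $\pi(J)=0$.
\end{proof}

\section{Unitary modules as quasi $\LA$-modules}

We now apply Proposition \ref{fermion} to a vertex superalgebra of fields,
and then check that the modules obtained include the unitary ones.

A \emph{highest weight module} of weight $\lambda=(\lambda_\alpha)_{\alpha\in\Z}$
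is an $\sine$-module $W=\bigoplus_{n\in\N}W_n$ with
$A_{\alpha,m}W_n\subset W_{n-m}$, generated by $W_0=\C w$, where
$A_{\alpha,0}w=\lambda_\alpha w$. All such modules of level $\ell$ have the
same irreducible graded quotient, denoted by $L(\ell,\lambda)$.

\begin{prop}\label{fock}
Suppose that for some $\mu_1,\dots,\mu_\ell\in\C^\times$,
\begin{equation}\label{weight}
\lambda_\alpha=\frac{\mu_1^\alpha+\cdots+\mu_\ell^\alpha}{q^\alpha-q^{-\alpha}}
\qquad\text{for all }\alpha\ne0,
\end{equation}
with $\lambda_0$ arbitrary. Then \eqref{dict} makes $L(\ell,\lambda)$ an
irreducible equivariant quasi $\LA$-module.
\end{prop}

\begin{proof}
Let $M$ be the Fock space of $\ell$ pairs of odd fields
$\psi_j^\pm(x)=\sum_n\psi_j^\pm(n)x^{-n-1}$. Put $\kappa=\lambda_0/\ell$,
choose $b_j$ with $qb_j^2=\mu_j$, and set
\[
\phi^+_{j,r}(x)=(qb_j)^r\,x^{\kappa}\psi_j^+(q^rx),\qquad
\phi^-_{j,r}(x)=b_j^{-r}\,x^{-\kappa}\psi_j^-(q^rx).
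\]
Fields with equal signs anticommute, and $q^rz-q^sx$ kills
$[\phi^+_{j,r}(z),\phi^-_{k,s}(x)]_+$. By Proposition \ref{generate}, these
fields generate a vertex superalgebra $U$. From
$\psi_j^+(z)\psi_k^-(x)=\delta_{j,k}(z-x)^{-1}+\no{\psi_j^+(z)\psi_k^-(x)}$
we get
\begin{multline}\label{key}
\Y(\phi^+_{j,r},y)\phi^-_{k,s}=(qb_j)^rb_k^{-s}\Big(1+\frac yx\Big)^{\kappa}\\
\times\Big(\frac{\delta_{j,k}}{q^r(x+y)-q^sx}
+\no{\psi_j^+(q^r(x+y))\psi_k^-(q^sx)}\Big).
\end{multline}
This has a pole at $y=0$ only if $j=k$ and $r=s$, and then its singular part
is $y^{-1}$. So \eqref{free} holds, and Proposition \ref{fermion} gives a
homomorphism $\pi:\LA\to U$.

Taking the constant term in $y$ of \eqref{key} and summing over $j=k$, we find
\begin{equation}\label{current}
\pi(G_{\alpha,r})=\lambda_\alpha x^{-1}
+q^r\sum_j\mu_j^\alpha\,\no{\psi_j^+(q^{r+\alpha}x)\psi_j^-(q^{r-\alpha}x)} .
\end{equation}
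Here the scalar term comes from \eqref{weight} if $\alpha\ne0$, and equals
$\ell\kappa x^{-1}$ if $\alpha=0$. The right side is $q^rA_\alpha(q^rx)$,
where $A_\alpha(x)=\pi(G_{\alpha,0})\in\Hom(M,M((x)))$. By Lemma
\ref{hom}(a), $M$ is an equivariant quasi $\LA$-module. By Theorem
\ref{corr}, it is also an $\sine$-module of level $\ell$.

Grade $M$ so that $\psi_j^\pm(n)$ lowers the degree by $n+\frac12$. By
\eqref{current}, the vacuum of $M$ generates a highest weight module of
weight $\lambda$, so $L(\ell,\lambda)$ is an $\sine$-subquotient of $M$.
By \eqref{product}, a subspace preserved by the coefficients of two fields is
preserved by those of their products. Hence the $\sine$-submodules of $M$ are
exactly its quasi $\LA$-submodules, and the assertion follows.
\end{proof}

\begin{de}
A highest weight module $W$ is \emph{quasifinite} if each $W_n$ is
finite-dimensional. It is \emph{unitary} if, for some $\epsilon\in\{1,-1\}$,
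it has a positive definite Hermitian form with
$A_{\alpha,m}^*=A_{\epsilon\alpha,-m}$ for all $\alpha,m$.
\end{de}

The formula written in \cite{ltw} has $\epsilon=1$. As an antilinear
anti-involution, this is the form suited to real $q$, while $\epsilon=-1$ is
suited to $|q|=1$. We treat both together. The next lemma is the part of the
Kac--Radul classification \cite{kr} that we need, proved by the standard
$\mathfrak{sl}_2$ argument.

\begin{lem}\label{unitary}
The weight of a unitary quasifinite highest weight module $W$ of level $\ell$
has the form \eqref{weight}.
\end{lem}

\begin{proof}
The operator $D=A_{1,0}/(q-q^{-1})$ commutes with its adjoint, and both
preserve each $W_n$, so $D$ is diagonalizable. By \eqref{sine},
$[D,A_{\beta,\mp1}]=\pm A_{\beta+1,\mp1}$ for all $\beta\in\Z$. Decomposing
these operators into eigenvectors of $\mathrm{ad}\,D$, we obtain
\[
A_{\beta,-1}=\sum_{\mu\in\C^\times}\mu^\beta f_\mu,\qquad
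A_{\beta,1}=\sum_{\mu\in\C^\times}\mu^\beta e_\mu,
\]
where $[D,f_\mu]=\mu f_\mu$, $[D,e_\mu]=-\mu e_\mu$, and the sums are finite
on each $W_n$. Put $h_\mu=[e_\mu,f_\mu]$. Then
\begin{equation}\label{cartan}
(q^\alpha-q^{-\alpha})A_{\alpha,0}+\delta_{\alpha,0}\ell
=[A_{\alpha,1},A_{0,-1}]=\sum_\mu\mu^\alpha h_\mu ,
\end{equation}
the last equality holding because the left side commutes with $D$. Taking the
bracket with $A_{\beta,-1}$ gives
\[
\sum_{\mu,\nu}\mu^\alpha\nu^\beta[h_\mu,f_\nu]
=(q^{2\alpha}-2+q^{-2\alpha})\sum_\nu\nu^{\alpha+\beta}f_\nu .
\]
Characters of $\Z^2$ are linearly independent, so $[h_\mu,f_\mu]=-2f_\mu$.
Likewise, $A_{\beta,-1}^*=A_{\epsilon\beta,1}$ gives $f_\mu^*=e_{\mu'}$ with
$\mu'=\bar\mu^{\,\epsilon}$.

We have $e_\mu w=0$ and $h_\mu w=n_\mu w$ for some scalars $n_\mu$. Suppose
that $n_\mu\ne0$. Then $f_\mu w\ne0$, so $e_{\mu'}f_\mu w$ is a nonzero
multiple of $w$, and comparing eigenvalues of $D$ gives $\mu'=\mu$. From
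$e_\mu f_\mu^tw=t(n_\mu-t+1)f_\mu^{t-1}w$ we now get
\[
\|f_\mu^tw\|^2=t!\,n_\mu(n_\mu-1)\cdots(n_\mu-t+1)\,\|w\|^2\qquad(t\ge1).
\]
These numbers are nonnegative, so $n_\mu$ is a positive integer. Apply
\eqref{cartan} to $w$. For $\alpha=0$ it gives $\sum_\mu n_\mu=\ell$, and for
$\alpha\ne0$ it gives \eqref{weight}, with each $\mu$ listed $n_\mu$ times.
\end{proof}

Lemma \ref{unitary} and Proposition \ref{fock} together prove the theorem of
Li, Tan and Wang:

\begin{thm}\label{main}
Let $W$ be a unitary quasifinite irreducible highest weight $\sine$-module
whose level $\ell$ is a positive integer. Then $W$ is an irreducible
$\Gamma_q$-equivariant quasi $\LA$-module, with the structure uniquely
determined by $Y_W(G_{\alpha,r},x)=q^rA_\alpha(q^rx)$ for $\alpha,r\in\Z$.
\end{thm}

\begin{rem}
The assumption on $q$, which \cite[Theorem 5.6]{ltw} inherits from
\cite[Theorem 3.10]{ltw}, cannot be dropped. If $q^N=1$ with $N>0$, then
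equivariance forces $a=G_{0,N}-G_{0,0}$ to act as zero, and hence so does
$a_1a=2\ell\vac$.
\end{rem}

\begin{rem}
Proposition \ref{fock} also covers modules that are not unitary. The proof of
Lemma \ref{unitary} shows that unitarity forces each $\mu_j$ to be real or of
modulus one, so $\ell=1$, $\mu_1=2i$ is an example. Thus the converse of
Theorem \ref{main}, as worded in \cite[Conjecture 5.7]{ltw}, must be amended
to allow all the weights \eqref{weight}.
\end{rem}

\begin{thebibliography}{GLTW}

\bibitem[BDM]{bdm}
K. Barron, C. Dong and G. Mason, Twisted sectors for tensor product vertex
operator algebras associated to permutation groups, {\em Commun. Math. Phys.}
{\bf 227} (2002) 349--384.

\bibitem[CLTW]{cltw}
F. Chen, H. Li, S. Tan and Q. Wang, Extended affine Lie algebras, vertex
algebras, and reductive groups, arXiv:2004.02821.

\bibitem[FFZ]{ffz}
D. Fairlie, P. Fletcher and C. Zachos, Trigonometric structure constants for
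new infinite-dimensional algebras, {\em Phys. Lett.} {\bf B 218} (1989)
203--206.

\bibitem[Fl]{fl}
E. G. Floratos, Spin wedge and vertex operator representations of
trigonometric algebras and their central extensions, {\em Phys. Lett.}
{\bf B 232} (1989) 467--474.

\bibitem[Fr]{fr}
I. B. Frenkel, Spinor representations of affine Lie algebras, {\em Proc. Natl.
Acad. Sci. USA} {\bf 77} (1980) 6303--6306.

\bibitem[G]{gao}
Y. Gao, Fermionic and bosonic representations of the extended affine Lie
algebra $\widetilde{\mathfrak{gl}_N(\C_q)}$, {\em Canad. Math. Bull.} {\bf 45}
(2002) 623--633.

\bibitem[G-KK]{gkk}
M. Golenishcheva-Kutuzova and V. Kac, $\Gamma$-conformal algebras,
{\em J. Math. Phys.} {\bf 39} (1998) 2290--2305.

\bibitem[G-KL]{gkl}
M. Golenishcheva-Kutuzova and D. Lebedev, Vertex operator representation of
some quantum tori Lie algebras, {\em Commun. Math. Phys.} {\bf 148} (1992)
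403--416.

\bibitem[GLTW]{gltw}
H. Guo, H. Li, S. Tan and Q. Wang, Trigonometric Lie algebras, affine
Kac--Moody Lie algebras, and equivariant quasi modules for vertex algebras,
arXiv:2207.12257.

\bibitem[K]{kac}
V. G. Kac, {\em Vertex Algebras for Beginners}, 2nd ed., University Lecture
Series {\bf 10}, Amer. Math. Soc., Providence, 1998.

\bibitem[KP]{kp}
V. G. Kac and D. H. Peterson, Spin and wedge representations of
infinite-dimensional Lie algebras and groups, {\em Proc. Natl. Acad. Sci. USA}
{\bf 78} (1981) 3308--3312.

\bibitem[KR]{kr}
V. G. Kac and A. Radul, Quasifinite highest weight modules over the Lie
algebra of differential operators on the circle, {\em Commun. Math. Phys.}
{\bf 157} (1993) 429--457.

\bibitem[LL]{ll}
J. Lepowsky and H. Li, {\em Introduction to Vertex Operator Algebras and Their
Representations}, Progress in Math. {\bf 227}, Birkh\"auser, Boston, 2004.

\bibitem[Li1]{li1}
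H. Li, A new construction of vertex algebras and quasi modules for vertex
algebras, {\em Adv. Math.} {\bf 202} (2006) 232--286.

\bibitem[Li2]{li2}
H. Li, On certain generalizations of twisted affine Lie algebras and
quasimodules for $\Gamma$-vertex algebras, {\em J. Pure Appl. Algebra}
{\bf 209} (2007) 853--871.

\bibitem[LTW]{ltw}
H. Li, S. Tan and Q. Wang, Trigonometric Lie algebras, affine Lie algebras,
and vertex algebras, arXiv:1808.04587. Statements are cited from the version
of August 2018.

\bibitem[RT]{rt}
K.-H. Rehren and G. Tedesco, Multilocal fermionization, arXiv:1205.0324.

\end{thebibliography}
\end{document}
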